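\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\T{{\mathbb T}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}\def\Fq{{\mathbb F}_q}

\begin{document}

\title[Discrete restriction to the sphere: a short proof]{A short proof of discrete Fourier restriction bounds for the sphere in four and five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove, in a slightly wider range, the discrete restriction estimates of Bourgain and Demeter for spheres in $\Z^4$ and $\Z^5$. Reduction modulo a prime, followed by averaging over the prime, takes the place of incidence theory, Siegel's mass formula and decoupling.
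\end{abstract}
\maketitle

\section{Introduction}

For integers $n\ge 3$ and $\lambda\ge1$, put $N=[\sqrt\lambda]+1$ and
$$\F_{n,\lambda}=\{\xi\in\Z^n:|\xi|^2=\lambda\}.$$
We write $\T^n=\R^n/\Z^n$ and $e(t)=e^{2\pi it}$. Bourgain \cite{Bo} predicted the following bound for toral eigenfunctions.

\begin{conjecture}\label{conj}
If $p\ge\frac{2n}{n-2}$ and $\epsilon>0$, then all coefficients $a_\xi\in\C$ satisfy
\begin{equation}\label{main}
\Big\|\sum_{\xi\in\F_{n,\lambda}}a_\xi e(\xi\cdot x)\Big\|_{L^p(\T^n)}\lesssim_{p,\epsilon}N^{\frac{n-2}2-\frac np+\epsilon}\|a_\xi\|_{l^2(\F_{n,\lambda})}.
\end{equation}
\end{conjecture}

We give a short, self-contained proof of two cases.

\begin{theorem}\label{mainthm}
Inequality \eqref{main} holds

(i) for $n=4$ and $p\ge\frac{25}4$;

(ii) for $n=5$ and $p\ge\frac{14}3$.
\end{theorem}

Since $\frac{25}4<\frac{44}7$, this contains the main theorem of Bourgain and Demeter in \cite{BD2}, whose ranges are $p>\frac{44}7$ and $p>\frac{14}3$. Their proof splits the values of a normalized eigenfunction at height $N^{\frac{n-1}4}$. Above this height they quote a circle method estimate from \cite{Bo,BD1}. Below it they use an $L^4$ bound, obtained from a point-hyperplane incidence theorem and Siegel's mass formula. They later replaced the $L^4$ bound by the $l^2$ decoupling theorem \cite{BD3}, and reached $p\ge6$ for $n=4$ and $p\ge4$ for $n=5$. To our knowledge these are still the widest ranges, and we do not recover them. For $n\ge5$ and $p>\frac{2n}{n-4}$, Pezzi \cite{Pe} has removed the factor $N^\epsilon$.

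Here the values below $N^{\frac{n-1}4}$ are handled by an elementary argument at a single scale. We restrict the eigenfunction to the cosets of $\frac1q\Z^n/\Z^n$, for a prime $q<N$, and apply the Tomas--Stein argument in $\Fq^n$. This works on each coset where the mean square is at most $2$. The other cosets are controlled by the variance of the mean square. Averaging that variance over $q$ reduces it to counting short integer vectors orthogonal to a given one. We also prove the circle method estimate in full. Apart from textbook facts, the only result we quote is the bound for Kloosterman and Sali\'e sums to a prime modulus.

Several ideas are borrowed. The closest precedent is \cite[Section 4]{BD1}, where prime moduli $q\ge N$ are used at heights above $N^{\frac{n-1}4}$. Lewko \cite{Le} transfers finite field estimates to lattice points, using primes so large that reduction is injective. Our primes are smaller, so distinct frequencies can be congruent, and dealing with this is the new step. The Tomas--Stein argument over finite fields comes from \cite{MT}; for spheres see \cite{IoK}. Separating a square function into its mean and its oscillating part is the simplest case of the high-low method \cite{GMW}, which has $p$-adic versions \cite{GLY,LY}. The double counting over directions is modeled on Kaufman's projection argument \cite{Ka}.

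Section \ref{sec2} collects two standard tools. Section \ref{sec3} contains the new argument and Section \ref{sec4} the known circle method estimate. The theorem follows in Section \ref{sec5}, and Section \ref{sec6} indicates where the proof loses.

\section{Some background on exponential sums}\label{sec2}

From now on $n\in\{4,5\}$ and $\F=\F_{n,\lambda}$. We take $N$ large, as \eqref{main} is trivial for bounded $N$. We let
\begin{equation}\label{defF}
F(x)=\sum_{\xi\in\F}a_\xi e(\xi\cdot x),\qquad \sum_{\xi\in\F}|a_\xi|^2\le1,\qquad E_\alpha=\{x\in\T^n:|F(x)|>\alpha\}.
\end{equation}
We abbreviate $m(\xi)=|\xi|^2-\lambda$ and $e_q(t)=e(t/q)$. The inverse of $r$ modulo $q$ is $\bar r$, and $\sum^*_r$ runs over the invertible residues modulo $q$. The divisor function is $\tau$, so that $\tau(j)\lesssim_\epsilon j^\epsilon$.

The first tool is the Tomas--Stein argument, in the form used in \cite{HL,BD1}. We apply it once on $\Fq^n$ and once on $\T^n$.

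\begin{lemma}\label{TS}
Let $X$ be a compact abelian group with Haar probability measure $\mu$, and let $\Sigma$ be a set of characters of $X$. Let $K\in L^\infty(X)$ satisfy $\|\widehat K-1_\Sigma\|_\infty\le\delta$. If $\widehat\phi$ is supported in $\Sigma$, $\|\phi\|_2^2\le A$ and $\alpha^2\ge2A\|K\|_\infty$, then
$$\alpha^2\mu\{|\phi|>\alpha\}\le2A\delta.$$
\end{lemma}

\begin{proof}
Let $E=\{|\phi|>\alpha\}$ and $f=1_E\,\phi/|\phi|$. By Plancherel and Cauchy--Schwarz,
\begin{align*}
\alpha^2\mu(E)^2\le|\langle\phi,f\rangle|^2\le A\sum_\Sigma|\widehat f|^2&\le A|\langle K*f,f\rangle|+A\delta\|f\|_2^2\\
&\le A\|K\|_\infty\,\mu(E)^2+A\delta\,\mu(E).
\end{align*}
The first term on the right is at most half of the left side.
\end{proof}

The second tool rests on the classical estimate of Weil \cite{We} and Sali\'e; see \cite[Chapters 11 and 12]{IK}. If $q$ is an odd prime, $\chi$ is the trivial or the quadratic character modulo $q$, and $b,b'$ are integers with $q\nmid b$, then
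\begin{equation}\label{weil}
\Big|\sideset{}{^*}\sum_r\chi(r)\,e_q(br+b'\bar r)\Big|\le2\sqrt q.
\end{equation}
For any integer $q\ge1$, and for $k\in\Z^n$, $b\in\Z$, define
$$S_q(k,b)=\sideset{}{^*}\sum_r\sum_{c\in(\Z/q\Z)^n}e_q\big(r\,m(c)+c\cdot k+b\bar r\big),$$
$$\sigma(q)=q^{-\frac{n+1}2}\max_{k,b}|S_q(k,b)|.$$

\begin{lemma}\label{sums}
(a) If $q$ is a prime not dividing $2\lambda$, then $\sigma(q)\le2$.

(b) For each $\epsilon>0$ we have $\sum_{q\le N}\sigma(q)/q\lesssim_\epsilon N^\epsilon$.
\end{lemma}

\begin{proof}
(a) Completing the square in each coordinate of $c$ gives
$$S_q(k,b)=G^n\sideset{}{^*}\sum_r\Big(\frac rq\Big)^ne_q\big(-\lambda r+(b-\bar4|k|^2)\bar r\big),$$
where $G$ is the quadratic Gauss sum, of modulus $\sqrt q$. Apply \eqref{weil}.

(b) For any $q$, a one dimensional Gauss sum with leading coefficient prime to $q$ has modulus at most $\sqrt{2q}$. Hence $\sigma(q)\le2^{n/2}\sqrt q$. For coprime $q_1,q_2$ the Chinese remainder theorem gives
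$$S_{q_1q_2}(k,b)=S_{q_1}(\bar q_2k,\bar q_2^{\,2}b)\,S_{q_2}(\bar q_1k,\bar q_1^{\,2}b),$$
so $\sigma(q_1q_2)\le\sigma(q_1)\sigma(q_2)$. Therefore
$$\sum_{q\le N}\frac{\sigma(q)}q\le\prod_{\ell\le N,\ \ell\text{ prime}}\Big(1+\sum_{j\ge1}\frac{\sigma(\ell^j)}{\ell^j}\Big).$$
Every factor is $O(1)$, and by (a) it is $1+O(1/\ell)$ when $\ell\nmid2\lambda$. By Mertens' estimate the product is $\lesssim(\tau(2\lambda)\log N)^{O(1)}$.
\end{proof}

\section{The finite field approach}\label{sec3}

We begin with the information provided by one prime.

\begin{lemma}\label{oneprime}
Let $q$ be a prime not dividing $2\lambda$, and let $\alpha^2\ge8q^{\frac{n-1}2}$. Then
$$\alpha^2|E_\alpha|\le\frac4q+2\sum_{u\in\Z^n\setminus\{0\}}\big|\widehat{|F|^2}(qu)\big|^2.$$
\end{lemma}

\begin{proof}
For $x\in\T^n$ consider the function $\phi_x(k)=F(x+k/q)$ on $\Fq^n$, with the uniform probability measure $\mu$. Its Fourier transform is supported in $\Sigma=\{c\in\Fq^n:m(c)=0\}$. Its mean square is
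$$g(x)=q^{-n}\sum_{k\in\Fq^n}|F(x+k/q)|^2=\sum_{u\in\Z^n}\widehat{|F|^2}(qu)\,e(qu\cdot x).$$
The mean of $g$ is $g_0=\|F\|_2^2\le1$. Put $P(x)=\mu\{|\phi_x|>\alpha\}$, so that $\int_{\T^n}P=|E_\alpha|$.

Suppose first that $g(x)\le2$. The kernel
$$K(k)=\frac1qS_q(k,0)=\sum_{c\in\Fq^n}\Big(1_\Sigma(c)-\frac1q\Big)e_q(c\cdot k)$$
has $\widehat K=1_\Sigma-\frac1q$, and $\|K\|_\infty\le2q^{\frac{n-1}2}$ by Lemma \ref{sums}(a). Lemma \ref{TS} with $A=2$ gives $\alpha^2P(x)\le4/q$.

If $g(x)>2$, then $g(x)-g_0>g(x)/2>1$, and Chebyshev's inequality gives
$$\alpha^2P(x)\le g(x)\le2(g(x)-g_0)^2.$$
Thus $\alpha^2P\le\frac4q+2(g-g_0)^2$ everywhere. Integrate and use Plancherel.
\end{proof}

To average the last sum over $q$ we need a lattice point count. For $U\ge1$ and $w\in\Z^n$, let
$$\nu(w)=\#\{u\in\Z^n:|u|\le U,\ u\cdot w=0\}.$$
A vector is called primitive if its coordinates have greatest common divisor $1$.

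\begin{lemma}\label{lattice}
If $w$ is primitive, then $\nu(w)\lesssim U^{n-1}/\min(U,|w|)$.
\end{lemma}

\begin{proof}
We may assume that $h=|w_n|$ is the largest of the $|w_i|$. Since $w$ is primitive, the homomorphism
$$\psi:\Z^{n-1}\to\Z/h\Z,\qquad\psi(y)=y_1w_1+\dots+y_{n-1}w_{n-1},$$
is onto. Let $B_j=\Z^{n-1}\cap[-j,j]^{n-1}$. If $\psi(B_{j+1})=\psi(B_j)$, then $\psi(B_j)$ is stable under adding the generating set $\psi(B_1)$, so it is the whole group. Hence $\#\psi(B_j)\ge\min(j+1,h)$.

Take $j=[U]$, and choose at least $\min(U,h)$ points of $B_j$ with distinct images under $\psi$. The translates of $B_j\cap\ker\psi$ by these points are disjoint subsets of $B_{2j}$. So
$$\#(B_j\cap\ker\psi)\le(4U+1)^{n-1}/\min(U,h).$$
A vector counted by $\nu(w)$ is determined by its first $n-1$ coordinates, which form a point of $B_j\cap\ker\psi$.
\end{proof}

\begin{lemma}\label{average}
Suppose that $|a_\xi|\le\beta$ for all $\xi$. Let $1\le Q\le N$ and $U=2N/Q$. Then, with $q$ running over integers,
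$$\sum_{q\ge Q}\ \sum_{u\in\Z^n\setminus\{0\}}\big|\widehat{|F|^2}(qu)\big|^2\lesssim U^{n-2}+\beta^2U^{2n-2}.$$
\end{lemma}

\begin{proof}
We have $\widehat{|F|^2}(v)=\sum_{\xi-\eta=v}a_\xi\overline{a_\eta}$, with $\xi,\eta\in\F$. This vanishes for $|v|>2N$, so only $|u|\le U$ contributes. If $\xi-\eta=v$, then $|\xi|=|\eta|$ forces $2\xi\cdot v=|v|^2$ and $2\eta\cdot(-v)=|v|^2$. Writing
$$M(v)=\sum_{\xi\in\F:\ 2\xi\cdot v=|v|^2}|a_\xi|^2,$$
we get from Cauchy--Schwarz that
$$\big|\widehat{|F|^2}(v)\big|^2\le M(v)M(-v)\le\tfrac12M(v)^2+\tfrac12M(-v)^2.$$
Now $M(qu)^2$ is the sum of $|a_\xi|^2|a_\eta|^2$ over the pairs $\xi,\eta\in\F$ with
$$2\xi\cdot u=2\eta\cdot u=q|u|^2.$$
Given $\xi,\eta$ and $u\ne0$, this holds for at most one $q$, and only if $u\cdot(\xi-\eta)=0$. The sum in the lemma is therefore at most
$$\sum_{0<|u|\le U}\ \sum_{q\ge Q}M(qu)^2\le\sum_{\xi\in\F}|a_\xi|^2\sum_{\eta\in\F}|a_\eta|^2\,\nu(\xi-\eta).$$

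Fix $\xi$ and consider the inner sum. The term $\eta=\xi$ is $O(\beta^2U^n)$. For $\eta\ne\xi$, write $\xi-\eta$ as a positive multiple of a primitive vector $w$, so that $\nu(\xi-\eta)=\nu(w)$. A line meets a sphere at most twice, so distinct $\eta$ give distinct $w$. By Lemma \ref{lattice}, the terms with $|w|>U$ contribute
$$\lesssim U^{n-2}\sum_\eta|a_\eta|^2\le U^{n-2},$$
and those with $|w|\le U$ contribute
$$\lesssim\beta^2\sum_{w\in\Z^n:\ 0<|w|\le U}\frac{U^{n-1}}{|w|}\lesssim\beta^2U^{2n-2}.$$
Summing against $|a_\xi|^2$ completes the proof.
\end{proof}

\begin{proposition}\label{mid}
For $N^{\frac12}\le\alpha\le N^{\frac{n-1}4}$ we have
$$|E_\alpha|\lesssim\log N\cdot\begin{cases}N^2\alpha^{-6}+N^6\alpha^{-40/3}&\text{if }n=4,\\ N^3\alpha^{-6}+N^8\alpha^{-13}&\text{if }n=5.\end{cases}$$
\end{proposition}

\begin{proof}
Let $F_1$ be the part of $F$ with $|a_\xi|\le2/\alpha$. The remaining coefficients satisfy $|a_\xi|\le\frac\alpha2|a_\xi|^2$. Hence $\|F-F_1\|_\infty\le\alpha/2$, and $E_\alpha\subset\{|F_1|>\alpha/2\}$.

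Put $Q=\frac1{32}\alpha^{\frac4{n-1}}$ and $U=2N/Q$, so that $\frac1{32}N^{1/2}\le Q\le N$. By Chebyshev's estimate there are $\gtrsim Q/\log N$ primes in $[Q,2Q]$, and only $O(1)$ of them divide $2\lambda$. Each of the others satisfies $8q^{\frac{n-1}2}\le(\alpha/2)^2$, so Lemma \ref{oneprime} applies to $F_1$ at height $\alpha/2$. Average its conclusion over these primes, and use Lemma \ref{average} for $F_1$ with $\beta=2/\alpha$. Since $U\ge1$, we obtain
$$\alpha^2|E_\alpha|\lesssim\frac{\log N}Q\big(U^{n-2}+\alpha^{-2}U^{2n-2}\big).$$
It remains to substitute $Q\approx\alpha^{4/3}$ for $n=4$ and $Q\approx\alpha$ for $n=5$.
\end{proof}

\section{Level set estimates using the circle method}\label{sec4}

The next estimate is proved in \cite[Section 7]{BD1}, building on \cite{Bo}. We include a proof by Kloosterman's form of the circle method \cite[Chapter 20]{IK}, arranged so that a single kernel suffices for each height.

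\begin{proposition}\label{top}
Let $\epsilon>0$, and let $N$ be large in terms of $\epsilon$. For $\alpha\ge N^{\frac{n-1}4}$ we have
$$|E_{N^\epsilon\alpha}|\lesssim_\epsilon N^{\frac2{n-3}}\alpha^{-\frac{2(n-1)}{n-3}}.$$
Moreover, $|E_{N^\epsilon\alpha}|=0$ for $\alpha\ge N^{\frac{n-2}2}$.
\end{proposition}

This will follow from Lemma \ref{TS} and the following construction.

\begin{lemma}\label{kernel}
For $0<H\le N/4$ there is a function $K$ on $\T^n$ such that, for all $\epsilon>0$,
\begin{equation}\label{kerbounds}
\|\widehat K-1_\F\|_\infty\lesssim_\epsilon HN^{-2+\epsilon},\qquad\|K\|_\infty\lesssim_\epsilon N^{n-2+\epsilon}H^{-\frac{n-3}2}.
\end{equation}
If $H<1$, then $\widehat K=1_\F$.
\end{lemma}

\begin{proof}
We use the Farey dissection of $\T$ of order $N$. It partitions $\T$ into the arcs
\begin{equation}\label{farey}
\Big\{\frac rq+z:\ -\frac1{qy_-}<z\le\frac1{qy_+}\Big\},\qquad q\le N,\quad r\in(\Z/q\Z)^*,
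\end{equation}
where $y_\pm$ is the integer in $(N,N+q]$ congruent to $\mp\bar r$ modulo $q$. For fixed $q$ and $z$, the inequalities in \eqref{farey} say that $\bar r$ lies in an interval $J_{q,z}$ of residues modulo $q$. They hold for every $r$ if $|z|<\frac1{2qN}$, and for no $r$ if $|z|\ge\frac1{qN}$.

Let $\mathfrak M$ be the union of the smaller arcs $\{\frac rq+z:|z|\le\frac H{qN^2}\}$ with $q\le H$. Each lies inside the corresponding Farey arc, and $|\mathfrak M|\le2H^2/N^2\le\frac18$. Put $\mathfrak m=\T\setminus\mathfrak M$ and
$$\Theta(t,x)=\sum_{\xi\in\Z^n}e^{-\pi m(\xi)/N^2}e\big(t\,m(\xi)+\xi\cdot x\big),\qquad K(x)=\frac1{|\mathfrak m|}\int_{\mathfrak m}\Theta(t,x)\,dt.$$

We first bound the Fourier coefficients. Clearly $\widehat K=1$ on $\F$. If $m=m(\xi)\ne0$, then $e(tm)$ has mean zero on $\T$, so
$$\widehat K(\xi)=-\frac{e^{-\pi m/N^2}}{|\mathfrak m|}\int_{\mathfrak M}e(tm)\,dt.$$
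This vanishes if $H<1$, because $\mathfrak M$ is then empty. In general the Ramanujan sum $\sum_r^*e_q(rm)$ has modulus at most $\sum_{d\mid(q,m)}d$. Thus
$$\Big|\int_{\mathfrak M}e(tm)\,dt\Big|\le\frac{2H}{N^2}\sum_{d\mid m}\ \sum_{q\le H,\ d\mid q}\frac dq\lesssim\frac H{N^2}\,\tau(|m|)\log N.$$
As $m>-N^2$, we have $e^{-\pi m/N^2}\tau(|m|)\lesssim_\epsilon N^\epsilon$. The first bound in \eqref{kerbounds} follows.

For the second bound, let $q\le N$ and $|z|<\frac1{qN}$, and put $s=N^{-2}-2iz$. Poisson summation in each residue class modulo $q$ gives
$$\Theta\Big(\frac rq+z,x\Big)=\frac{e^{\pi s\lambda}}{q^ns^{n/2}}\sum_{k\in\Z^n}e^{-\pi|x-k/q|^2/s}\sum_{c\in(\Z/q\Z)^n}e_q\big(r\,m(c)+c\cdot k\big).$$
Here $|e^{\pi s\lambda}|\le e^\pi$. Also $qN|s|\le3$, so
$$\sum_{k\in\Z^n}\big|e^{-\pi|x-k/q|^2/s}\big|=\sum_{k\in\Z^n}e^{-\pi|qx-k|^2/(qN|s|)^2}\lesssim1.$$
Since $J_{q,z}$ is an interval, its indicator function has an expansion $\sum_{b\bmod q}\gamma_be_q(b\,\cdot)$ with $\sum_b|\gamma_b|\lesssim\log N$. Inserting this expansion and summing over $r$ produces the sums $S_q(k,b)$. Hence
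\begin{equation}\label{sumr}
\Big|\sideset{}{^*}\sum_r1_{J_{q,z}}(\bar r)\,\Theta\Big(\frac rq+z,x\Big)\Big|\lesssim\sigma(q)\,q^{-\frac{n-1}2}|s|^{-\frac n2}\log N.
\end{equation}

To bound $K$ we integrate \eqref{sumr} in $z$ and sum over $q\le N$, omitting $|z|\le\frac H{qN^2}$ when $q\le H$. Since $|s|\approx N^{-2}+|z|$, the integral of $|s|^{-n/2}$ over the remaining $z$ is
$$\lesssim N^{n-2}\min(1,q/H)^{\frac{n-2}2}\le N^{n-2}(q/H)^{\frac{n-3}2}.$$
Consequently
$$\|K\|_\infty\lesssim N^{n-2}H^{-\frac{n-3}2}\log N\sum_{q\le N}\frac{\sigma(q)}q,$$
and Lemma \ref{sums}(b) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{top}]
Take $H=\frac14(N^{n-2}\alpha^{-2})^{\frac2{n-3}}$. The hypothesis on $\alpha$ gives $H\le N/4$. The kernel from Lemma \ref{kernel} satisfies $\|K\|_\infty\lesssim_\epsilon N^\epsilon\alpha^2$, so $2\|K\|_\infty\le(N^\epsilon\alpha)^2$ for large $N$. Lemma \ref{TS} with $A=1$ now gives $|E_{N^\epsilon\alpha}|\lesssim_\epsilon HN^{-2}\alpha^{-2}$, which is the first assertion. If $\alpha\ge N^{\frac{n-2}2}$, then $H<1$ and Lemma \ref{TS} applies with $\delta=0$.
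\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{sec5}

Let $F$ be as in \eqref{defF} and fix $\epsilon>0$. Put $p_4=\frac{25}4$ and $p_5=\frac{14}3$. We claim that
\begin{equation}\label{weak}
\alpha^{p_n}|E_{N^\epsilon\alpha}|\lesssim_\epsilon N^{\frac{n-2}2p_n-n}\log N\qquad\text{for }0<\alpha\le N^{\frac{n-2}2}.
\end{equation}
The power of $N$ on the right is $N^{9/4}$ for $n=4$ and $N^2$ for $n=5$. In each dimension there are three ranges. We use Chebyshev's inequality $|E_\alpha|\le\alpha^{-2}$ in the first, Proposition \ref{mid} in the second and Proposition \ref{top} in the third. The first two of these apply because $E_{N^\epsilon\alpha}\subset E_\alpha$.

For $n=4$ we get
$$\alpha^{25/4}|E_{N^\epsilon\alpha}|\lesssim_\epsilon\begin{cases}\alpha^{17/4},&\alpha\le N^{9/17},\\ (N^2\alpha^{1/4}+N^6\alpha^{-85/12})\log N,&N^{9/17}\le\alpha\le N^{3/4},\\ N^2\alpha^{1/4},&N^{3/4}\le\alpha\le N.\end{cases}$$
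Each line is $O(N^{9/4}\log N)$ in its range; note that $6-\frac9{17}\cdot\frac{85}{12}=\frac94$. For $n=5$ we get
$$\alpha^{14/3}|E_{N^\epsilon\alpha}|\lesssim_\epsilon\begin{cases}\alpha^{8/3},&\alpha\le N^{3/4},\\ (N^3\alpha^{-4/3}+N^8\alpha^{-25/3})\log N,&N^{3/4}\le\alpha\le N,\\ N\alpha^{2/3},&N\le\alpha\le N^{3/2}.\end{cases}$$
Each line is $O(N^2\log N)$ in its range. This proves \eqref{weak}.

Now let $p>p_n$. By the second assertion of Proposition \ref{top} and by \eqref{weak},
$$\int_{\T^n}|F|^p=pN^{p\epsilon}\int_0^{N^{(n-2)/2}}\alpha^{p-1}|E_{N^\epsilon\alpha}|\,d\alpha\lesssim_{p,\epsilon}N^{\frac{n-2}2p-n+p\epsilon}\log N.$$
Since $\epsilon$ is arbitrary, this is \eqref{main}. The endpoint follows from $\|F\|_{p_n}\le\|F\|_p$ by taking $p$ close to $p_n$. \qed

\section{Possible further improvements}\label{sec6}

Lemma \ref{lattice} is sharp, as the vectors $w=(1,L,0,\dots,0)$ show. There is room, however, in Lemma \ref{average}. Its proof counts every short $u$ orthogonal to $\xi-\eta$, and ignores the requirement that $2\xi\cdot u/|u|^2$ be an integer. For $n=4$, removing the second term of that lemma in the range where we use it would give $p\ge6$. For $n=5$ it is the first term that limits us to $p\ge\frac{14}3$.

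Such refinements alone cannot go below the exponent $\frac{2(n-1)}{n-3}$ of \cite{BD3}. That exponent is the one in Proposition \ref{top}, so further progress on Conjecture \ref{conj} along these lines also requires a better estimate for the large values.

\end{document}
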